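\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathcal{R}}

\title{Induced-universal graphs within a factor $1+O(\log n/n)$\\ of the counting bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that, for all large $n$, there is a graph on at most $(1+\frac{2\ln n}{n})2^{(n-1)/2}$ vertices that contains every $n$-vertex graph as an induced subgraph. At least $2^{(n-1)/2}$ vertices are needed. Alstrup, Kaplan, Thorup and Zwick came within a constant factor of this bound, and Alon came within a factor $1+O(\log^{3/2}n/\sqrt n)$. The new second-order term is asymptotically exact in two settings: for graphs obtained by slightly editing a random graph, and for arbitrary graphs that contain $n^2$ disjoint copies of every $n$-vertex graph. Whether it is needed in general remains open. We also show that the shortest indexing adjacency labels have exactly $\lceil n/2\rceil+1$ bits, for large~$n$. Corresponding results hold for directed graphs and tournaments.
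\end{abstract}

\section{Introduction}

A graph is \emph{induced-universal} for a family of graphs if it has an induced copy of each member of the family. Its vertices may be viewed as the labels of an \emph{adjacency labeling scheme}: label each vertex of a given graph by its image, and the adjacency of two vertices can be read off from their two labels \cite{KNR}. Let $f(n)$ be the least number of vertices in an induced-universal graph for all $n$-vertex undirected graphs.

Moon \cite{Moon} proved that $2^{(n-1)/2}\le f(n)\le O(n2^{n/2})$. Alstrup, Kaplan, Thorup and Zwick \cite{AKTZ} removed the factor~$n$ by designing labels of $\lceil n/2\rceil+4$ bits. Alon \cite{Alon} then proved that $f(n)=(1+o(1))2^{(n-1)/2}$. This settles the optimal label length for large $n$, and leaves the question of how close $f(n)$ is to the counting bound. The $o(1)$ term in Alon's proof is $O(\log^{3/2}n/\sqrt n)$, which is the best published estimate known to us.

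We obtain, for all large $n$, the bound
\[
 f(n)\;\le\;\Bigl(1+\frac{2\ln n-1}{n}\Bigr)\,2^{(n-1)/2}
\]
(Theorem~\ref{thm:main}). The construction is probabilistic. The graph can, however, be described by a string of length polynomial in $n$, from which adjacencies are computed in polynomial time.

We do not prove a matching lower bound on $f(n)$ itself. We do prove that the term $\frac{2\ln n}{n}$ is the right one in two senses. First, our graph is a random graph with a small part rewired, and we locate the sharp threshold for all such constructions. With $(1-\frac{\varepsilon}{n})$ times as many vertices, a random graph almost surely cannot be made induced-universal by changing an $n^{-10}$ fraction of its pairs (Theorem~\ref{thm:threshold}). Second, among \emph{all} graphs that contain $n^2$ disjoint induced copies of every $n$-vertex graph, the smallest has $(1+\frac{2\ln n+O(1)}{n})2^{(n-1)/2}$ vertices (Theorem~\ref{thm:copies}).

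The schemes of \cite{AKTZ} are \emph{indexing}: each label determines an index in $\{0,\dots,n-1\}$, and the vertices of a graph receive distinct indices. For such schemes, \cite{AKTZ} gives a lower bound of $\lceil n/2\rceil+1$ bits and asks for the gap to be closed. We show that the lower bound is attained for all large $n$. The same holds for tournaments, and for the lower bound of $n+1$ bits for directed graphs (Theorem~\ref{thm:indexing}).

\subsection*{The basic challenge}

In a random graph on $N$ vertices, an $n$-vertex graph $H$ has about $\lambda/|\Aut(H)|$ copies in expectation, where $\lambda=N^n2^{-\binom n2}$. A union bound over all graphs calls for about $\binom n2\ln 2$ expected copies. Thus $\lambda$ must absorb the size of the automorphism group of every graph that is left to the random construction. To keep $\lambda$ at $\binom n2\ln2$, we deal separately with \emph{every} graph that has a nontrivial automorphism, and we can afford only $o(N/n)$ new vertices for this purpose.

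Two examples show the difficulty. A graph with a pair of twins contains an arbitrary graph on $n-1$ vertices, so a separate universal graph for such graphs needs about $N/\sqrt2$ vertices. We therefore embed all but one of their vertices in the random graph, and add a few imperfect duplicates of its vertices.

At the other extreme, let $H$ have an automorphism $u\mapsto u'$ of order two with no fixed points. Every adjacency bit between different orbits occurs twice, but on disjoint pairs, so no vertex sees any repetition. There is nevertheless a saving. The pairs of the cycle $u,w,u',w'$ carry bits $\alpha,\beta,\alpha,\beta$. Give these four vertices the bits $0,\alpha,\alpha+\beta,\beta$, respectively. The bit of each pair of the cycle is then the sum modulo~2 of the bits of its ends, and $u$ has nothing to store. We show that every automorphism that moves many vertices yields enough savings of this kind.

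\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|c|}
\hline
\bf Quantity & \bf Lower bound & \bf Earlier upper bound & \bf This paper\\
\hline\hline
$f(n)/2^{(n-1)/2}$ & $1$ \cite{Moon} & $1+O\bigl(\frac{\log^{3/2}n}{\sqrt n}\bigr)$ \cite{Alon} & $1+\frac{2\ln n-1}{n}$\\
\hline
Indexing labels, undirected graphs & $\lceil n/2\rceil+1$ \cite{AKTZ} & $\lceil n/2\rceil+4$ \cite{AKTZ} & $\lceil n/2\rceil+1$\\
\hline
Indexing labels, tournaments & $\lceil n/2\rceil+1$ \cite{AKTZ} & $\lceil n/2\rceil+4$ \cite{AKTZ} & $\lceil n/2\rceil+1$\\
\hline
Indexing labels, directed graphs & $n+1$ \cite{AKTZ} & $n+3$ \cite{AKTZ} & $n+1$\\
\hline
\end{tabular}
\caption{Bounds for large $n$. Label lengths are in bits.}
\label{tab:results}
\end{table}

\subsection*{Organization of paper}

Section~\ref{sec:related} reviews earlier work, and Section~\ref{sec:prelim} fixes notation and quotes the tools we need. Section~\ref{sec:blocks} develops two building blocks, one for graphs with much symmetry and one for graphs with little. They are combined in Section~\ref{sec:universal}, and the consequences for specific families are drawn in Section~\ref{sec:families}. Decoding is the subject of Section~\ref{sec:decoding}, and lower bounds that of Section~\ref{sec:lower}. Section~\ref{sec:concl} lists what remains open.

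\section{Summary of related results}\label{sec:related}

Table~\ref{tab:results} compares our bounds with the earlier ones. Bollob\'as and Thomason \cite{BT} showed that a random graph on $n^22^{n/2}$ vertices is almost surely induced-universal. Alon \cite{Alon} found the threshold for this property. It lies at about $\frac n\e2^{(n-1)/2}$ vertices, and is governed by the clique and the independent set.

Alon's bound on $f(n)$ is the closest earlier work, and we follow its plan. He uses a random graph, analyzed by Talagrand's inequality, for the graphs whose induced subgraphs have at most $n^{O(\sqrt{n\log n})}$ automorphisms. For the other graphs he uses a smaller explicit graph, which exploits pairs of vertices that have the same neighbors among the fixed points of an automorphism. The first case of our Lemma~\ref{lem:wild} uses the same configuration. His method also applies to directed graphs, tournaments, oriented graphs and bipartite graphs, and was extended to hypergraphs by Alon and Sherman \cite{AS}.

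Rotbart \cite{Rotbart} recently applied Suen's inequality to induced universality of random graphs for graphs of bounded degree, obtaining labels within $O(\log n)$ bits of optimal. Our overlap computation in Lemma~\ref{lem:overlap} is of the same type as his, but we use a form of the inequality that preserves the constant in the exponent. The idea of balancing labels by choosing which end of a pair stores its bit comes from Moon's scheme and from the spreading lemma of \cite{AKTZ}. The new ingredients are the treatment of all nontrivial automorphisms, by balanced cycles and duplicated vertices, and the lower bound for edited random graphs.

\section{Preliminaries}\label{sec:prelim}

We treat several families at once. Fix an integer $q\ge2$ and a map $\sigma\mapsto\bar\sigma$ on $\Z_q$ with $\bar{\bar\sigma}=\sigma$. The map need not respect addition.

\begin{definition}
A \emph{graph} $H$ assigns a \emph{symbol} $H(u,v)\in\Z_q$ to each ordered pair of distinct vertices, so that $H(v,u)=\overline{H(u,v)}$. An \emph{embedding} of $H$ in $\Gamma$ is an injection $x$ with $\Gamma(x(u),x(v))=H(u,v)$ for all $u\ne v$. Its image is a \emph{copy} of $H$. We call $\Gamma$ \emph{universal} if it contains a copy of every $n$-vertex graph.
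\end{definition}

Undirected graphs correspond to $q=2$ and $\bar\sigma=\sigma$, and tournaments to $q=2$ and $\bar\sigma=1-\sigma$. Oriented graphs have $q=3$, and directed graphs without loops have $q=4$. In a \emph{random graph}, the unordered pairs receive independent uniform symbols.

A graph is \emph{$M$-indexed} if each vertex $v$ has an index $\ind(v)\in[M]=\{0,\dots,M-1\}$. A map into such a graph, or a copy, is \emph{rainbow} if the indices it uses are distinct. An $L$-bit indexing scheme amounts to an $n$-indexed graph on at most $2^L$ vertices that contains a rainbow copy of every $n$-vertex graph.

Throughout, $q$ is fixed and $n$ is sufficiently large. We write $\lg=\log_2$, $(a)_j=a(a-1)\cdots(a-j+1)$, and
\[
 N_0=q^{(n-1)/2},\qquad t=\lceil\lg^2n\rceil .
\]
There are $N_0^n=q^{\binom n2}$ graphs on $[n]$, so a universal graph has at least $N_0$ vertices. Note that $n^{O(t)}=N_0^{o(1)}$.

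We use the following known results. In the first two, $(A_i)_{i\in I}$ is a finite family of events of positive probability, each determined by a given subset of a collection of independent random variables. We write $i\sim j$ if $i\neq j$ and the two subsets intersect.

\begin{theorem}[Suen's inequality, in Janson's form \cite{Janson}]\label{thm:suen}
Let $\mu=\sum_i\Pr[A_i]$, $\delta=\max_i\sum_{j\sim i}\Pr[A_j]$ and $\Delta=\frac12\sum_i\sum_{j\sim i}\Pr[A_i\cap A_j]$. Then no $A_i$ occurs with probability at most $\exp(-\mu+\Delta\e^{2\delta})$.
\end{theorem}

Let $\theta=\max_i\sum_{j\sim i}\Pr[A_j\mid A_i]$. As $\Delta\le\mu\theta/2$, we get
\begin{equation}\label{eq:suen}
 \Pr[\text{no $A_i$ occurs}]\le\exp(-(1-\theta)\mu)\qquad\text{whenever }\delta\le\tfrac14 .
\end{equation}

\begin{theorem}[Lov\'asz Local Lemma, see \cite{AlonSpencer}]\label{thm:lll}
Suppose that each $i$ has at most $d$ neighbors, and that $\Pr[A_i]\le\xi(1-\xi)^d$ for some $0<\xi<1$ and all $i$. Then no $A_i$ occurs with probability at least $(1-\xi)^{|I|}$.
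\end{theorem}

\begin{theorem}[Hakimi \cite{Hakimi}]\label{thm:hakimi}
Let $F$ be an undirected graph with a nonnegative integer $\kappa_v$ at each vertex $v$. If every vertex set $Z$ spans at most $\sum_{v\in Z}\kappa_v$ edges, then $F$ has an orientation in which every $v$ has out-degree at most $\kappa_v$.
\end{theorem}

\section{Building blocks}\label{sec:blocks}

We begin by sorting the $n$-vertex graphs according to their symmetries. A \emph{partial automorphism} of $H$ is an isomorphism $\pi$ between two induced subgraphs $H[S]$ and $H[S']$. It is \emph{large} if $|S|\ge n-t$. It \emph{fixes} a vertex $v\in S$ if $\pi v=v$, and \emph{moves} it otherwise.

\begin{definition}
An $n$-vertex graph is \emph{wild} if at least one of the following holds.
\begin{itemize}
\item[(W1)] Some large partial automorphism fixes at least $2t$ vertices and moves at least $3t$.
\item[(W2)] Some automorphism of prime order fixes fewer than $2t$ vertices.
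\end{itemize}
Otherwise it is \emph{tame}. A tame graph with no nontrivial automorphism is \emph{rigid}.
\end{definition}

\begin{lemma}\label{lem:tame}
Let $H$ be tame.
\begin{itemize}
\item[(a)] $H$ has at most $n^{O(t)}$ large partial automorphisms.
\item[(b)] If $H$ is not rigid, then there are a set $Z$ of fewer than $3t$ vertices, and vertices $u\in Z$ and $v\notin Z$, such that $H(v,z)=H(u,z)$ for all $z\notin Z\cup\{v\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) There are at most $(n+1)^{2t}$ choices of $S$ and $S'$, and each choice admits at most $|\Aut(H[S])|$ isomorphisms. In $\Aut(H[S])$, the subgroup that fixes $2t$ chosen vertices has index at most $n^{2t}$. As (W1) fails, each member of this subgroup moves fewer than $3t$ vertices. The subgroup thus has at most $n^{6t}$ members.

(b) Take an automorphism $\pi$ of prime order. As (W2) fails, it fixes at least $2t$ vertices. As (W1) fails, it moves fewer than $3t$. Let $u$ be a moved vertex, let $v=\pi u$, and let $Z$ consist of the moved vertices other than $v$. If $z$ is fixed, then $H(v,z)=H(\pi u,\pi z)=H(u,z)$.
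\end{proof}

\subsection{A labeling scheme for wild graphs}

A \emph{signed cycle} is a cycle $v_0,v_1,\dots,v_\ell=v_0$ in the complete graph on $[n]$, together with an ordered pair $p_i\in\{(v_{i-1},v_i),(v_i,v_{i-1})\}$ and a sign $\epsilon_i=\pm1$ for each $1\le i\le\ell$. Its \emph{root} is $v_0$. It is \emph{balanced} in $H$ if $\sum_{i=1}^\ell\epsilon_iH(p_i)=0$ in $\Z_q$. Each balanced cycle saves one symbol, and the next lemma shares the savings equally among the vertices.

\begin{lemma}[Cycle encoding]\label{lem:cycles}
Let $\gamma\le n/10$ be a positive integer. Fix $\gamma n$ pairwise edge-disjoint signed cycles on $[n]$, with every vertex lying on at most $n/10$ of them. Then there is a scheme that receives a graph $H$ on $[n]$ in which all these cycles are balanced, and gives each vertex a tag of $L=\lfloor n/2\rfloor-\gamma$ symbols. The symbol $H(u,v)$ can be recovered from $u$, $v$ and their two tags.
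\end{lemma}

\begin{proof}
For each cycle, let $v_j$ store $s_j=\sum_{i\le j}\epsilon_iH(p_i)$, for $1\le j<\ell$. Since $s_0=s_\ell=0$, the root need not store anything, and $H(p_j)=\epsilon_j(s_j-s_{j-1})$ for all $1\le j\le\ell$. If $v$ lies on $c_v$ cycles and is the root of $\rho_v$ of them, it has now stored $c_v-\rho_v$ symbols. It has room for $\kappa_v=L-c_v+\rho_v\ge0$ more.

Let $F$ be the undirected graph formed by the pairs that lie on no cycle. It suffices to orient $F$, independently of $H$, with out-degrees at most $\kappa_v$. Each vertex then stores the symbols of its outgoing pairs.

We verify the condition of Theorem~\ref{thm:hakimi}. As $\deg_F(v)=n-1-2c_v$, we have $\kappa_v\ge\frac12\deg_F(v)-\gamma+\rho_v$. A set $Z$ spans $\frac12\sum_{v\in Z}\deg_F(v)-\frac12\partial(Z)$ edges, where $\partial(Z)$ counts the edges of $F$ that leave $Z$. It is therefore enough to show that
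\begin{equation}\label{eq:cut}
 \sum_{v\in Z}(\gamma-\rho_v)\le\tfrac12\partial(Z).
\end{equation}
Let $Y$ be the smaller of $Z$ and its complement. Each vertex of $Y$ has at least $n/2-n/5$ neighbors outside $Y$, so the right side is at least $0.15\,n|Y|$. Since $\sum_v\rho_v=\gamma n$, the left side equals $\sum_{v\notin Z}(\rho_v-\gamma)$. Both $\gamma$ and the $\rho_v$ lie between $0$ and $n/10$, so one of these two expressions shows that the left side is at most $0.1\,n|Y|$. This proves \eqref{eq:cut}.
\end{proof}

\begin{lemma}\label{lem:wild}
There is an $n$-indexed graph with $4nq^{\lfloor n/2\rfloor-\lfloor t/21\rfloor}$ vertices that contains a rainbow copy of every wild graph.
\end{lemma}

\begin{proof}
Let $m=\lfloor n/20\rfloor$, and let $H$ be wild. A \emph{block} is a sequence of two or three distinct vertices. We find disjoint blocks $A_1,\dots,A_m,B_1,\dots,B_t$ such that each pair $A_i,B_j$ carries a balanced signed cycle whose edges all run between $A_i$ and $B_j$. The cycle is given by one of four rules, the same rule for all $i$ and $j$.

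Suppose first that $\pi$ satisfies (W1), moving $g\ge3t$ vertices and fixing $g'\ge2t$. Each of the $g$ blocks $(a,a')$, where $a'=\pi a\neq a$, meets at most two others. We can thus choose at least $g/3$ disjoint ones. They contain no fixed vertex, as $\pi$ is injective. The fixed vertices provide $\lfloor g'/2\rfloor$ disjoint blocks $(c,c')$. There are at least $t$ blocks of each kind. As $g+g'\ge n-t>5m$, there are at least $m$ of one kind. The cycle $a,c,a',c'$ is balanced by the relation
\[
 H(a,c)-H(a',c)+H(a',c')-H(a,c')=0 .
\]
This gives two rules, according to which kind supplies the blocks $A_i$.

Suppose next that $\pi$ satisfies (W2) and has order~2. Its orbits of size two give more than $m+t$ blocks. For two such blocks $(u_0,u_1)$ and $(w_0,w_1)$, the cycle $u_0,w_0,u_1,w_1$ is balanced by
\[
 H(u_0,w_0)+H(u_1,w_0)-H(u_1,w_1)-H(u_0,w_1)=0 .
\]

Suppose finally that $\pi$ satisfies (W2) and has odd prime order $p$. An orbit of size $p$ contains $\lfloor p/3\rfloor\ge p/5$ disjoint blocks $(u_0,u_1,u_2)$ with $u_i=\pi^iu_0$. This gives at least $(n-2t)/5\ge m+t$ blocks. For two of them, $H(u_i,w_j)$ depends only on $j-i$. The cycle $u_0,w_1,u_2,w_2,u_1,w_0$ is therefore balanced by
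\[
 H(u_0,w_1)+H(u_2,w_1)+H(u_2,w_2)-H(u_1,w_2)-H(u_1,w_0)-H(u_0,w_0)=0 .
\]

Number the vertices of $H$ by listing the blocks in order, followed by the remaining vertices. The resulting $mt$ signed cycles on $[n]$ depend only on the rule. They are edge-disjoint, and each vertex lies on at most $m$ of them. Let $\gamma=\lfloor t/21\rfloor$, keep the first $\gamma n\le mt$ cycles, and apply Lemma~\ref{lem:cycles}.

The vertices of the required graph are all triples consisting of a rule, an index in $[n]$ and a tag. For two triples with the same rule and indices $i<j$, the symbol from the first to the second is the one that the scheme outputs for $H(i,j)$. The remaining pairs receive arbitrary symbols.
\end{proof}

\subsection{Embedding tame graphs in a random graph}\label{sub:random}

In this subsection $\Gamma$ is a random graph on a set $V$ that has $b$ vertices of each index in $[M]$, where $M\ge n$. We assume that $N=Mb$ satisfies $N_0\le N\le3N_0$. For $k\in\{n-1,n\}$, let
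\[
 T_k=(M)_k\,b^k,\qquad \mu_k=T_k\,q^{-\binom k2}.
\]
A \emph{tuple} for a $k$-vertex graph $H$ is a rainbow map $x:V(H)\to V$. There are $T_k$ tuples. Let $A(H,x)$ be the event that $x$ is an embedding, and let $|x\cap y|$ be the number of vertices common to the images of $x$ and $y$. Two such events depend on disjoint sets of pairs unless $|x\cap y|\ge2$. We shall use the bound
\begin{equation}\label{eq:falling}
 (M)_j\ge(M!)^{j/M}\ge(M/\e)^j\qquad(0\le j\le M).
\end{equation}

\begin{lemma}\label{lem:overlap}
Let $H$ and $H'$ have $k\in\{n-1,n\}$ vertices each, and let $x$ be a tuple for $H$. In the following sums, $y$ ranges over the tuples for $H'$.
\begin{itemize}
\item[(a)] $\sum_{|x\cap y|\ge2}\Pr[A(H',y)]=O(\mu_kn^4/N^2)$.
\item[(b)] $\sum_{2\le|x\cap y|<n-t}\Pr[A(H',y)\mid A(H,x)]=O(\mu_kn^4/N^2)$.
\item[(c)] If $H'=H$ is a tame graph, or a tame graph with one vertex deleted, then
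\[\textstyle\sum_{n-t\le|x\cap y|<k}\Pr[A(H,y)\mid A(H,x)]\le N^{-1+o(1)}.\]
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:falling}, at most $T_k/((M)_jb^j)\le T_k(\e/N)^j$ tuples take prescribed values at $j$ prescribed vertices. Hence at most $T_k(\e n^2/N)^j$ tuples $y$ have $|x\cap y|\ge j$. The case $j=2$ gives (a).

If $|x\cap y|=j$, the conditional probability in (b) and (c) is either $0$ or $q^{\binom j2-\binom k2}$. As $N\ge N_0$, these tuples contribute at most $\mu_k\alpha_j$ in total, where
\[
 \alpha_j=\bigl(\e n^2q^{-(n-j)/2}\bigr)^j .
\]
We have $\alpha_2=O(n^4/N^2)$ and $\alpha_3=O(n^6/N^3)$. By the choice of $t$, we also have $\alpha_{n-t}\le N^{-3}$. Since $\ln\alpha_j$ is convex in $j$, it follows that $\alpha_j=O(n^6/N^3)$ for all $3\le j\le n-t$. This gives (b).

In (c), a tuple $y$ contributes only if $x^{-1}\circ y$, taken where it is defined, is a large partial automorphism of the tame graph. By Lemma~\ref{lem:tame}(a), there are $n^{O(t)}$ possibilities for this map. If its domain has size $j$, there are at most $N^{k-j}$ ways to complete $y$, and each has conditional probability at most $q^{-j(k-j)}$. Finally, $k-j\ge1$ and $Nq^{-j}\le Nq^{t-n}=N^{-1+o(1)}$.
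\end{proof}

\begin{lemma}[Embedding]\label{lem:embed}
Let $H$ be a tame graph, or a tame graph with one vertex deleted. Let $k$ be its number of vertices, and assume that $\mu_k\le N^{5/4}$. For every set $\T$ of tuples for $H$, the probability that no member of $\T$ is an embedding is at most
\[
 \exp\Bigl(-(1-N^{-1/2})\,\frac{|\T|\,q^{-\binom k2}}{|\Aut(H)|}\Bigr).
\]
\end{lemma}

\begin{proof}
Call two tuples equivalent if they differ by an automorphism of $H$, and keep one member of $\T$ from each class that meets $\T$. At least $|\T|/|\Aut(H)|$ tuples remain. Two of them with the same image cannot both be embeddings. By Lemma~\ref{lem:overlap}, the corresponding events thus satisfy $\delta,\theta\le N^{-1/2}$, and \eqref{eq:suen} applies.
\end{proof}

\section{Induced-universal graphs}\label{sec:universal}

All our upper bounds are instances of one construction. It has two parameters, the number $M$ of indices and the number $r$ of disjoint copies. The case $r=1$ suffices for everything except Theorem~\ref{thm:copies}.

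\begin{theorem}\label{thm:general}
Let $n\le M\le n^4$ and $1\le r\le n^3$. Let $\Lambda=\binom n2\ln q$ if $r=1$, and $\Lambda=2\binom n2\ln q+2r$ otherwise. Put
\[
 N_1=\Lambda^{1/n}\cdot\frac{M}{((M)_n)^{1/n}}\cdot N_0 .
\]
There is an $M$-indexed graph on $(1+O(n^{-20}))N_1$ vertices that contains $r$ disjoint rainbow copies of every $n$-vertex graph. With probability $1-o(1)$, such a graph is obtained by adding $O(n^{-20}N_1)$ vertices to a random graph.
\end{theorem}

\begin{proof}
Let $b=\lceil N_1/M\rceil$ and $N=Mb$, and let $\Gamma$ be the random graph of Section~\ref{sub:random}. By \eqref{eq:falling}, we have $N_0\le N\le3N_0$. Write $\lambda=\mu_n$. Rounding changes $b$ by a factor $1+O(n^4/N_0)$, so $\Lambda\le\lambda\le2\Lambda=O(n^3)$. Also, $\mu_{n-1}=\lambda N_0^2/((M-n+1)b)$, and therefore
\[
 N/9\le\mu_{n-1}\le\lambda MN\le N^{5/4}.
\]
Lemma~\ref{lem:embed} thus applies to both values of $k$. We consider three kinds of graphs.

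\medskip\noindent\emph{Rigid graphs.}
We use the standard device of maximal disjoint families (see \cite{AlonSpencer}). Suppose that a rigid graph $H$ does not have $r$ disjoint rainbow copies in $\Gamma$. Then, for some $0\le j<r$, there are $j$ disjoint tuples that are embeddings, while no tuple disjoint from all of them is an embedding.

There are at most $T_n^j/j!$ sets of $j$ disjoint tuples. The members of such a set are all embeddings with probability $q^{-j\binom n2}$. At least a $1-rn^2/N$ fraction of all tuples avoid their images. By Lemma~\ref{lem:embed}, none of these is an embedding with probability at most $2\e^{-\lambda}$. The two events are independent, so $H$ fails with probability at most
\[
 2\e^{-\lambda}\sum_{j<r}\frac{\lambda^j}{j!}\;\le\;2q^{-\binom n2}.
\]
For $r=1$, the last inequality is the bound $\lambda\ge\Lambda$. For $r>1$, it follows from this bound and $\sum_{j<r}\lambda^j/j!\le2^r\e^{\lambda/2}$. There are at most $q^{\binom n2}/n!$ isomorphism types of rigid graphs. With probability at least $1-2/n!$, all of them have the required copies.

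\medskip\noindent\emph{Tame graphs that are not rigid.}
Fix a set $W\subseteq V$ of $\lceil\sqrt N\rceil$ vertices. Let $H$ be such a graph, and choose $Z,u,v$ as in Lemma~\ref{lem:tame}(b). Given $D\subseteq V$ with $|D|\le rn$, let $\T$ be the set of tuples $x$ for $H-v$ that avoid $D$ and have $x(u)\in W$. For each $w\in W\setminus D$ there are $T_{n-1}/N$ tuples with $x(u)=w$, and at most a $2rn^2/N$ fraction of them meet $D$. Hence
\[
 |\T|\,q^{-\binom{n-1}2}\ge\frac{\mu_{n-1}}{2\sqrt N}\ge\frac{\sqrt N}{18}.
\]
By Lemma~\ref{lem:tame}(a), we have $|\Aut(H-v)|\le n^{O(t)}$. Lemma~\ref{lem:embed} shows that $\T$ contains an embedding with probability at least $1-\exp(-N^{1/3})$. There are only $\exp(n^{O(1)})$ choices of $H$ and $D$, so with probability $1-o(1)$ this holds for all of them. Choosing embeddings one at a time, we get $r$ disjoint rainbow embeddings of each $H-v$ that send $u$ into $W$.

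We now add a vertex $(w,i,\phi)$ of index $i$ for every $w\in W$, every $i\in[M]$, and every function $\phi$ from a set of fewer than $3t$ indices to $\Z_q$. For $y\in V$, let
\[
 \Gamma\bigl((w,i,\phi),y\bigr)=
 \begin{cases}
  \phi(\ind(y)) & \text{if $\phi(\ind(y))$ is defined,}\\
  \Gamma(w,y) & \text{if it is not, and $y\ne w$.}
 \end{cases}
\]
The number of new vertices is at most $|W|M(qM+1)^{3t}=N^{1/2+o(1)}$.

Let $x$ be one of the embeddings of $H-v$ found above. Let $i$ be an index that it does not use, and define $\phi(\ind(x(z)))=H(v,z)$ for $z\in Z$. Send $v$ to $(x(u),i,\phi)$. Its symbol to $x(z)$ is $H(v,z)$ for $z\in Z$, by the definition of $\phi$. For any other $z$, the index of $x(z)$ is outside the domain of $\phi$, since $x$ is rainbow. The symbol is then $\Gamma(x(u),x(z))=H(u,z)=H(v,z)$. We thus obtain a rainbow embedding of $H$. The $r$ embeddings remain disjoint, as their values at $u$ differ.

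\medskip\noindent\emph{Wild graphs.}
We add $r$ disjoint copies of the graph of Lemma~\ref{lem:wild}. As $t/\lg n\to\infty$, they have $O(n^{-20}N_0)$ vertices in total.

\medskip
All pairs not mentioned receive arbitrary symbols. The three cases cover all $n$-vertex graphs.
\end{proof}

\section{Undirected graphs, directed graphs and tournaments}\label{sec:families}

Our main result is the case of many indices. Define
\[
 N^*=\Bigl(\binom n2\ln q\Bigr)^{1/n}N_0
 =\Bigl(1+\frac{2\ln n+\ln(\frac12\ln q)}{n}+O\Bigl(\frac{\ln^2n}{n^2}\Bigr)\Bigr)N_0 .
\]

\begin{theorem}\label{thm:main}
There is a universal graph on $(1+O(n^{-3}))N^*$ vertices. In particular, for all large $n$, there are induced-universal graphs with at most
\begin{itemize}
\item $(1+\frac{2\ln n-1}{n})\,2^{(n-1)/2}$ vertices for $n$-vertex undirected graphs, and for $n$-vertex tournaments;
\item $(1+\frac{2\ln n}{n})\,3^{(n-1)/2}$ vertices for $n$-vertex oriented graphs;
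\item $(1+\frac{2\ln n}{n})\,2^{n-1}$ vertices for $n$-vertex directed graphs.
\end{itemize}
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:general} with $r=1$ and $M=n^4$. Then $M/((M)_n)^{1/n}\le M/(M-n)=1+O(n^{-3})$. The constant $\ln(\frac12\ln q)$ is less than $-1$ for $q=2$, and is negative for $q=3,4$.
\end{proof}

With only $n$ indices we get optimal indexing schemes.

\begin{theorem}\label{thm:indexing}
The smallest $n$-indexed graph that contains a rainbow copy of every $n$-vertex graph has $(\e+O(\frac{\log n}{n}))N_0$ vertices. For all large $n$, the minimum label length of an indexing scheme is exactly $\lceil n/2\rceil+1$ for undirected graphs and for tournaments, and exactly $n+1$ for directed graphs.
\end{theorem}

\begin{proof}
By Stirling's formula, $n/(n!)^{1/n}=\e+O(\frac{\log n}{n})$. The upper bound is thus Theorem~\ref{thm:general} with $r=1$ and $M=n$. The lower bound is the counting argument of \cite{AKTZ}. An $n$-indexed graph on $N$ vertices has at most $(N/n)^n$ rainbow sets of size $n$, and there are at least $N_0^n/n!$ isomorphism types. Hence $N\ge nN_0/(n!)^{1/n}$.

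The optimal label length is therefore $\lceil\lg N_0+\lg\e+o(1)\rceil$, where $\lg\e=1.44\ldots$. Substituting $\lg N_0=(n-1)/2$ and $\lg N_0=n-1$ gives the stated values.
\end{proof}

\section{Efficient decoding}\label{sec:decoding}

As described so far, the decoder has to store a random graph of exponential size. Limited independence removes this need.

\begin{theorem}[Bazzi \cite{Bazzi}]\label{thm:bazzi}
There is a constant $C$ with the following property. For every DNF formula with $m\ge1$ terms and every $0<\eta\le1/2$, the probability that the formula is satisfied changes by at most $\eta$ when independent uniform bits are replaced by $\lceil C\lg^2(m/\eta)\rceil$-wise independent uniform bits.
\end{theorem}

\begin{theorem}\label{thm:decoding}
For $q\in\{2,4\}$, the graphs of Theorems~\ref{thm:main} and~\ref{thm:indexing} can be chosen so that the symbol of any pair of vertices is computable in time polynomial in $n$ from a fixed string of $O(n^5)$ bits.
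\end{theorem}

\begin{proof}
Describe the random graph $\Gamma$ by $\lg q$ bits per pair. For $r=1$, the proof of Theorem~\ref{thm:general} needs only one event for each isomorphism type of tame graphs, since we may take $D=\emptyset$. The event is that some tuple in a certain set is an embedding. This is a DNF formula with at most $N^n=2^{O(n^2)}$ terms. The failure probabilities of these events sum to $o(1)$, and there are at most $q^{\binom n2}$ of them. By Theorem~\ref{thm:bazzi} with $\eta=q^{-n^2}$, the sum is still $o(1)$ if the bits are only $O(n^4)$-wise independent.

To produce such bits, name the bit positions by elements of a field of size $2^{O(n)}$ and characteristic two. Evaluate a random polynomial of degree $O(n^4)$ at each position, and take the first bit of the value. The string consists of the field, the coefficients of a successful polynomial, and the numbers $M$ and $b$.

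Let $W$ be the first $\lceil\sqrt N\rceil$ vertices of $V$. Write each function $\phi$ as a list of $3t$ entries from $([M]\times\Z_q)\cup\{\text{blank}\}$, and admit all such lists, using the first entry for a repeated index. This respects the count in the proof of Theorem~\ref{thm:general}. The vertex set is now a union of three Cartesian products, so it is easily numbered by consecutive integers. A symbol at a vertex $(w,i,\phi)$ requires at most one symbol of $\Gamma$. The orientation in Lemma~\ref{lem:cycles} is found by a bipartite matching computation.
\end{proof}

We make no claim of efficiency for the encoder, which finds an embedding by exhaustive search.

\section{Lower bounds}\label{sec:lower}

If many copies are required, counting matches our construction to second order, with no assumption on the universal graph.

\begin{theorem}\label{thm:copies}
Let $n^2\le r\le n^3$. The smallest graph that contains $r$ disjoint copies of every $n$-vertex graph has
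\[
 \Bigl(1+\frac{\ln r+O(1)}{n}\Bigr)N_0
\]
vertices. The same holds for the smallest graph that stays universal after any $r-1$ vertices are deleted.
\end{theorem}

\begin{proof}
The first property implies the second. The second implies that every graph on $[n]$ has at least $r$ embeddings, since otherwise we could delete one vertex from each. A graph on $N$ vertices with either property thus has $N^n\ge rN_0^n$. For the upper bound, apply Theorem~\ref{thm:general} with $M=n^4$, noting that $\Lambda=O(r)$.
\end{proof}

For a single copy, we show that $N^*$ is a sharp threshold for constructions that start from a random graph. The edits in the next theorem may be chosen after the random graph has been seen.

\begin{theorem}\label{thm:threshold}
Fix $\varepsilon>0$, and let $\Gamma$ be a random graph on $N$ vertices. Consider the event that $\Gamma$ can be made universal by changing the symbols of at most $N^2/n^{10}$ pairs. Its probability is $1-o(1)$ if $N\ge(1+\frac\varepsilon n)N^*$, and $o(1)$ if $N\le(1-\frac\varepsilon n)N^*$.
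\end{theorem}

The first assertion follows from Theorem~\ref{thm:general} with $r=1$ and $M=n^4$. The construction fits in the $N$ available vertices, and only the $O(n^{-20}N^2)$ pairs that meet the added vertices have to be changed.

For the second assertion, we may assume that $N_0\le N\le(1-\frac\varepsilon n)N^*$. We use Section~\ref{sub:random} with $M=N$ and $b=1$, so that the tuples are all injections from $[n]$ to $V$. We have
\[
 \lambda:=\mu_n=(N)_n\,q^{-\binom n2}\le\e^{-\varepsilon}\binom n2\ln q .
\]
Let $\R$ be the set of rigid graphs on $[n]$. The number of wild graphs on $[n]$ is at most the $n$-th power of the number of vertices in Lemma~\ref{lem:wild}. By Lemma~\ref{lem:tame}(b), at most $n^2(qn+1)^{3t}q^{\binom{n-1}2}$ graphs are tame but not rigid. Hence $|\R|=(1-o(1))q^{\binom n2}$, and
\[
 \nu:=|\R|\,\e^{-\lambda}\ge\e^{\Omega(n^2)} .
\]
Call two graphs on $[n]$ \emph{related} if they have isomorphic induced subgraphs on $n-t$ vertices. Each graph is related to itself, and to at most $K=n^t\,n!\,q^{tn}=\e^{o(n^2)}$ graphs in all. Say that a tuple \emph{uses} a pair if its image contains both ends of the pair. A given pair is used by an $O(n^2/N^2)$ fraction of the tuples.

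\begin{lemma}\label{lem:many}
Let $1\le h\le N^2/n^9$, let $H_1,\dots,H_h\in\R$ be pairwise unrelated, and let $P$ be a set of at most $hn^2$ pairs. The probability that no $H_i$ has an embedding in $\Gamma$ that uses no pair of $P$ is at most $\exp(-h(\lambda-O(1/n)))$.
\end{lemma}

\begin{proof}
Consider the events $A(H_i,x)$ for all $i$ and all tuples $x$ that use no pair of $P$. Their probabilities sum to $\mu\ge h\lambda(1-O(n^{-5}))$. The events $A(H_i,x)$ and $A(H_j,y)$ are incompatible if $i\neq j$ and $|x\cap y|\ge n-t$, since the graphs are unrelated. They are also incompatible if $i=j$, $x\ne y$ and $|x\cap y|=n$, by rigidity. Lemma~\ref{lem:overlap} therefore gives
\[
 \delta,\theta\le O(h\lambda n^4/N^2)+N^{-1+o(1)}=O(n^{-3}).
\]
The claim follows from \eqref{eq:suen}, as $\lambda=O(n^2)$.
\end{proof}

Let $U$ be the number of graphs of $\R$ that are \emph{missing} from $\Gamma$, that is, have no copy in it.

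\begin{lemma}\label{lem:missing}
With probability $1-o(1)$, we have $U\ge\nu/2$.
\end{lemma}

\begin{proof}
Fix $H\in\R$. Each event $A(H,x)$ has probability $p=q^{-\binom n2}$. By Lemma~\ref{lem:overlap}(a), it has at most $d$ neighbors, where $dp\le N^{-2+o(1)}$. Theorem~\ref{thm:lll} thus applies with $\xi=(1+1/N)p$. It shows that $H$ is missing with probability at least $(1-\xi)^{(N)_n}=(1-o(1))\e^{-\lambda}$. Together with Lemma~\ref{lem:many} for $h=1$, this gives $\Ex U=(1+o(1))\nu$.

We bound the contribution of unrelated pairs of graphs to $\Ex U^2$ by Lemma~\ref{lem:many} for $h=2$, and that of related pairs by $K\,\Ex U$. We get
\[
 \Ex U^2\le(1+o(1))\nu^2+K\,\Ex U=(1+o(1))\nu^2 .
\]
Chebyshev's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of the second assertion of Theorem~\ref{thm:threshold}]
Let $s=\lfloor N^2/n^{10}\rfloor$ and $h=\lfloor N^2/n^9\rfloor$. An \emph{edit} is a set $E$ of exactly $s$ pairs, with a prescribed symbol for each. A prescribed symbol may agree with the existing one, so this covers smaller changes as well. The number of edits is at most $(\e qN^2/s)^s=\e^{o(h)}$.

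Fix an edit, and let $\Gamma'$ be the result of applying it to $\Gamma$. For a tuple $x$, let $\Gamma'[x]$ be the graph on $[n]$ that $x$ embeds in $\Gamma'$. Let $\mathcal X$ be the set of tuples that use a pair of $E$. Then
\[
 |\mathcal X|\le O(n^{-8})(N)_n=O(n^{-6})|\R| .
\]
Let $Y$ be the number of sequences $(x_1,\dots,x_h)\in\mathcal X^h$ for which the graphs $\Gamma'[x_i]$ are rigid, pairwise unrelated, and missing from $\Gamma$.

To bound $\Ex Y$, fix a sequence, let $P$ be the set of pairs that it uses, and reveal the symbols of $\Gamma$ on $P$. This determines the graphs $\Gamma'[x_i]$. Suppose that they are rigid and pairwise unrelated. If they are all missing from $\Gamma$, then the event of Lemma~\ref{lem:many} occurs, and this event depends only on pairs that have not been revealed. Hence
\[
 \Ex Y\le\bigl(|\mathcal X|\,\e^{1-\lambda}\bigr)^h\le\bigl(O(n^{-6})\,\nu\bigr)^h .
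\]

Suppose, on the other hand, that $U\ge\nu/2$ and that $\Gamma'$ is universal. Every rigid graph missing from $\Gamma$ then equals $\Gamma'[x]$ for some $x\in\mathcal X$. Choosing pairwise unrelated missing graphs one at a time, we get
\[
 Y\ge(\nu/2-hK)^h\ge(\nu/4)^h,
\]
since $hK=\e^{o(n^2)}$. By Markov's inequality, this happens with probability at most $\e^{-h}$. Summing over the edits, the probability that $U\ge\nu/2$ and some edit makes $\Gamma$ universal is $o(1)$. The theorem now follows from Lemma~\ref{lem:missing}.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

For large $n$, we now know that
\[
 0\;\le\;\frac{f(n)}{2^{(n-1)/2}}-1\;\le\;\frac{2\ln n-1}{n}.
\]
The main open problem is whether the middle quantity is $(2+o(1))\frac{\ln n}{n}$. We have not been able to prove even a lower bound of $\Omega(1/n)$. Theorems~\ref{thm:copies} and~\ref{thm:threshold} restrict the form that a smaller universal graph could take. It would have to contain most $n$-vertex graphs fewer than $n^2$ times, and it could not be found by slightly editing a typical graph.

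It would also be interesting to reach the bound of Theorem~\ref{thm:main} with a polynomial-time encoder, and to find the corresponding second-order term for bipartite graphs, which we have not treated.

\end{document}
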